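\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathcal D}}
\def\w{\wedge}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Holmes-Thompson volumes, fiber bodies and the Alexandrov-Fenchel inequalities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine all norms on $\R^n$ whose $k$th Holmes-Thompson intrinsic volume is monotone. As a consequence, the Brunn-Minkowski and Alexandrov-Fenchel inequalities for these intrinsic volumes fail in general, in every degree $2\leq k\leq n-2$. For polyhedral norms and $2\leq k\leq n-3$ they hold exactly when the space embeds isometrically in $L^1$.
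\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Holmes and Thompson, \cite{HT}, defined the $k$-dimensional volume in a normed space $X=(\R^n,\|\cdot\|)$ in terms of the projections of the dual unit ball $L$. If $K$ lies in a subspace $E$ of dimension $k$, its volume is, up to a constant,
$$
\operatorname{vol}_k(K)\operatorname{vol}_k(L|E).
$$
Schneider and Wieacker, \cite{SW}, and \'Alvarez Paiva and Fernandes, \cite{AF}, found Crofton formulas for this volume. These extend it to a valuation $\mu_k$ on convex bodies of any dimension, the $k$th {\it Holmes-Thompson intrinsic volume}. For the Euclidean norm one recovers the classical intrinsic volumes, and much of their algebraic theory is known to survive for other norms; see Bernig, \cite{Bernig}, and Faifman and Wannerer, \cite{FW}. Meckes, \cite{Meckes}, has used the $\mu_k$ to estimate the magnitude of convex bodies.

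The classical intrinsic volumes are also positive, increase with the body, and satisfy the Brunn-Minkowski and Alexandrov-Fenchel inequalities. The question of this paper is whether the same is true of $\mu_k$. For $k=n$ and $k=n-1$ it is, since $\mu_k$ is then a mixed volume. For $k=1$ the functional is Minkowski linear, and it is well known to be monotone exactly when $L$ is a zonoid, i.e. when $X$ embeds isometrically in $L^1$. In the degrees in between, a sufficient condition for monotonicity is that the Crofton measure can be chosen positive; the bodies $L$ with this property were studied by Weil, \cite{Weil}. As far as we know, the question has otherwise been open. We will see that the answer is negative in each of these degrees, and we will identify the obstruction.

The obstruction is a {\it fiber body} in the sense of Billera and Sturmfels, \cite{BS}. If $F$ is a subspace, $\Sigma_FL$ is the Minkowski integral of all sections of $L$ orthogonal to $F$. Our main result, Theorem \ref{main}, holds for every norm and says that
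$$
\mu_k\ \text{is monotone}\quad\Longleftrightarrow\quad \Sigma_FL\ \text{is a zonoid whenever}\ \dim F=k-1 .
$$
After setting up the definitions in section \ref{conventions}, we prepare for this in section \ref{superforms}. We use Berndtsson's representation of smooth valuations by superforms, \cite{Berndtsson}, under which monotonicity corresponds to weak positivity. Weak positivity is tested against products of forms of rank one, and such products are supplied by line segments. Monotonicity can therefore be checked with all the other bodies equal to segments, and inserting $k-1$ segments in $\mu_k$ produces the fiber body. The proof is completed in section \ref{fibers}.

In section \ref{inequalities} we turn to the inequalities. They hold in all degrees if $X$ embeds in $L^1$ (Theorem \ref{AF}). In the other direction, the Brunn-Minkowski inequality forces the fiber bodies to be zonoids, even if it is assumed only for smooth symmetric bodies (Theorem \ref{BM}). The link between concavity and monotonicity goes back to Colesanti, Hug and Saor\'in G\'omez, \cite{CHS}, who treated integrals against area measures.

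In section \ref{examples} we show that the necessary and the sufficient condition meet for the most familiar norms. For $\ell_p^n$ and $2\leq k\leq n-2$, the inequalities hold if and only if $p\leq 2$ (Theorem \ref{lp}). In particular they fail for some smooth norms arbitrarily close to the Euclidean one. For polyhedral norms and $2\leq k\leq n-3$, they hold if and only if $X$ embeds in $L^1$ (Theorem \ref{polyhedral}). In section \ref{negative} we show that for $k\leq n-3$ the intrinsic volume $\mu_k$ of a convex body may even be negative. Parapatits and Wannerer, \cite{PW}, have shown that a valuation of degree $k$ can be positive on all $k$-dimensional bodies without being positive; here this happens for a valuation defined by a norm.

Theorem \ref{AF} is a short deduction from the classical Alexandrov-Fenchel theorem and ideas in \cite{Leinster} and \cite{Meckes}, and may be known to experts. The other results just listed are, to our knowledge, new. We do not obtain a criterion for the Brunn-Minkowski inequality that covers every norm, and two questions in degree $n-2$ also remain. They are stated at the end of the paper.

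\section{Holmes-Thompson intrinsic volumes and some notation.}\label{conventions}

A convex body is a non-empty compact convex set $K$ in $\R^n$, and $h_K$ is its support function. We call $K$ {\it symmetric} if $K=-K$, and {\it smooth} if $h_K$ is $C^\infty$ outside the origin with Hessian $D^2h_K(x)$ positive definite on $x^\perp$. The Euclidean unit ball is $B$, and $K|E$ is the orthogonal projection of $K$ to $E$. Functions on the unit sphere $S$ are identified with their 1-homogeneous extensions. Throughout, $L$ is the symmetric body with $h_L=\|\cdot\|$. For standard facts on mixed volumes and zonoids we refer to \cite{Schneider}.

All valuations will be real valued and translation invariant. We will use three theorems of McMullen, \cite{McMullen77}. A monotone valuation is continuous. A continuous valuation $\phi$, homogeneous of degree $j$, vanishes on bodies of dimension less than $j$. Finally, such a $\phi$ has a polarization $\phi(K_1,\dots,K_j)$ which is symmetric, continuous and Minkowski linear in each variable. The polarization extends by linearity to differences of support functions, and we write the extension as $\phi(f_1,\dots,f_j)$.

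Let $\D$ be the space of functions
$$
f(x)=\int_S|x\cdot v|\,d\rho_f(v),
$$
where $\rho_f$ is an even signed measure. The measure is determined by $f$, and $\D$ contains all smooth even functions (\cite{Schneider}, Section 3.5). A symmetric body $K$ is a zonoid if $h_K\in\D$ with a positive measure. The simplest example is $\ell_a(x):=|a\cdot x|$, the support function of $[-a,a]$. If $f(x)=\int_{\R^n}|x\cdot v|\,dm(v)$, where $m$ is a signed measure with $\int|v|\,d|m|<\infty$, then $f\in\D$ and $\int g\,d\rho_f=\int g\,dm$ for all continuous, even, 1-homogeneous $g$.

For a convex body $M$ and vectors $v_1,\dots,v_j$ put
$$
w_M(v_1,\dots,v_j)=\operatorname{vol}_j\{(x\cdot v_1,\dots,x\cdot v_j);\,x\in M\}.
$$
This continuous function vanishes if the $v_i$ are linearly dependent. Otherwise it equals $|v_1\w\dots\w v_j|\operatorname{vol}_j(M|E)$, where $E$ is their span. For $f_i\in\D$ we define
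\be\label{bracket}
[f_1,\dots,f_j]_M=\frac{2^j}{j!}\int w_M(v_1,\dots,v_j)\,d\rho_{f_1}(v_1)\dots d\rho_{f_j}(v_j).
\ee
The bracket is continuous in $M$, and under weak* convergence of the measures $\rho_{f_i}$.

\begin{lma}\label{parallelotopes} Let $\phi$ be a continuous valuation of degree $j$, and let $P_v=[0,v_1]+\dots+[0,v_j]$. Then, for $f_i\in\D$,
$$
\phi(f_1,\dots,f_j)=\frac{2^j}{j!}\int\phi(P_v)\,d\rho_{f_1}(v_1)\dots d\rho_{f_j}(v_j).
$$
\end{lma}
\begin{proof}
For $t_i\geq0$, $\phi(\sum t_i[0,v_i])$ is a homogeneous polynomial of degree $j$ which vanishes when one of the $t_i$ does. It therefore equals $t_1\cdots t_j\,\phi(P_v)$. This is the lemma for $f_i=\ell_{v_i}$. Linearity and continuity extend it to positive measures, and linearity to signed ones.
\end{proof}

\begin{df} Let $1\leq k\leq n$. For bodies with support functions in $\D$ we put
$$
\mu_k(K_1,\dots,K_k)=[h_{K_1},\dots,h_{K_k}]_L,\qquad \mu_k(K)=\mu_k(K,\dots,K).
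$$
\end{df}

We have left out the customary division by the volume of the $k$-dimensional unit ball. Let us say that a valuation $\phi$ of degree $k$ {\it extends the Holmes-Thompson volume} if $\phi(K)=\operatorname{vol}_k(K)\operatorname{vol}_k(L|E)$ whenever $K\subset E$ and $\dim E=k$. By the lemma, every continuous extension agrees with $\mu_k$ where the latter is defined.

Suppose that $h_L\in\D$, which is the case if the norm is smooth or if $L$ is a zonoid. Then
\be\label{crofton}
K\to[h_L,\dots,h_L]_K
\ee
is an even continuous valuation on all convex bodies. It extends the Holmes-Thompson volume, as one sees by applying the lemma to $\operatorname{vol}_k(\cdot|E)$. By Klain's theorem, \cite{Klain}, it is the only even continuous extension, so it is the intrinsic volume of \cite{SW} and \cite{Bernig}. We denote it too by $\mu_k$.

The advantage of our definition is that it makes sense for every norm when the bodies are smooth and symmetric. We say that $\mu_k$ is {\it monotone} if it is increasing under inclusion of such bodies. It satisfies the {\it Brunn-Minkowski inequality} if, for such bodies, it is nonnegative and
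$$
\mu_k(K+M)^{1/k}\geq\mu_k(K)^{1/k}+\mu_k(M)^{1/k}.
$$
It satisfies the {\it Alexandrov-Fenchel inequalities} if, for such bodies, all its mixed values are nonnegative and
\be\label{AFineq}
\mu_k(K,M,K_3,\dots,K_k)^2\geq\mu_k(K,K,K_3,\dots,K_k)\,\mu_k(M,M,K_3,\dots,K_k).
\ee
As for ordinary volume, the last property implies the previous one. Restricting to smooth symmetric bodies makes our negative results stronger. The positive results will be proved for all convex bodies.

\section{Superforms and positivity along segments.}\label{superforms}

A superform, in the sense of Lagerberg, \cite{Lagerberg}, is a differential form on $\R^n_x\times\R^n_\xi$ with coefficients depending only on $x$. For a function $f(x)$ one puts
$$
d^\#f=\sum\partial_if\,d\xi_i,\qquad dd^\#f=\sum\partial_i\partial_lf\,dx_i\w d\xi_l .
$$
A form of full degree in $d\xi$ is integrated over a submanifold of $\R^n_x$ by dropping the factor $d\xi_1\w\dots\w d\xi_n$, with a fixed choice of sign.

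A continuous valuation $\phi$ is {\it smooth} if $\gamma\to\phi(\gamma\,\cdot)$ is a smooth map from $GL(n)$ to the Banach space of continuous valuations. We need the following result from \cite{Berndtsson} (Section 15, together with the symmetry of the pairing proved in Section 8).

\begin{thm}\label{representation} Let $\phi$ be a smooth valuation of degree $j$, $1\leq j\leq n-1$. There is a smooth superform $\Omega$ of bidegree $(n-j,n-j)$ on $\R^n\setminus\{0\}$ such that
$$
\phi(f_1,\dots,f_j)=\int_{|x|=1}f_1\,dd^\#f_2\w\dots\w dd^\#f_j\w\Omega\w d^\#|x|
$$
for all smooth 1-homogeneous functions $f_i$.
\end{thm}

Written out on the sphere, this says that
\be\label{density}
\phi(f_1,\dots,f_j)=\int_Sf_1(u)\,p_u(D^2f_2(u),\dots,D^2f_j(u))\,du,
\ee
where $p_u$ is a multilinear form on the symmetric tensors over $u^\perp$, depending smoothly on $u$. All the valuations that we apply this to are even. We may then replace $p_u$ by $(p_u+p_{-u})/2$, and so assume that $p_u=p_{-u}$.

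\begin{lma}\label{segments} Let $\phi$ be as in Theorem \ref{representation} and let $a_2,\dots,a_j$ be linearly independent, with span $F$. Then, for smooth $f$,
$$
\phi(f,\ell_{a_2},\dots,\ell_{a_j})=\frac{2^{j-1}}{|a_2\w\dots\w a_j|}\int_{S\cap F^\perp}f(u)\,p_u(a_2\otimes a_2,\dots,a_j\otimes a_j)\,du .
$$
\end{lma}
\begin{proof}
We approximate $\ell_a$ by the support function $h(x)=((a\cdot x)^2+\epsilon^2|x|^2)^{1/2}$. Put $t=a\cdot u$ and $g(t)=(t^2+\epsilon^2)^{1/2}$. At $u\in S$ we have, on $u^\perp$,
$$
D^2h=g''(t)\,(a-tu)\otimes(a-tu)+\frac{\epsilon^2}{g(t)}\,I .
$$
The second term is at most $\epsilon I$. The function $g''$ is positive with integral 2, and its mass concentrates at $t=0$ as $\epsilon\to0$.

Insert these approximations in (\ref{density}) and expand. Since $j-1\leq n-2$, any subfamily of the variables $t_i=a_i\cdot u$ has a bounded joint density with respect to Lebesgue measure. Hence all products that contain one of the second terms have integral $O(\epsilon)$, and the remaining product concentrates on $S\cap F^\perp$. There the spherical gradient of $t_i$ is $a_i$, and the coarea formula gives the stated limit.
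\end{proof}

The next proposition is the weak positivity criterion of \cite{Berndtsson}, stated in terms of segments. See also \cite{BF} for a criterion in terms of first variations.

\begin{prop}\label{test} Let $\phi$ be an even smooth valuation of degree $j$, $1\leq j\leq n-1$. Assume that $\phi(f,\ell_{a_2},\dots,\ell_{a_j})\geq0$ for all vectors $a_i$ and all smooth even $f\geq0$. Then $\phi$ is monotone on all convex bodies.
\end{prop}
\begin{proof}
Letting $f$ concentrate at $\pm u$ in Lemma \ref{segments}, we get
$$
p_u(a_2\otimes a_2,\dots,a_j\otimes a_j)\geq0
$$
for independent $a_i\in u^\perp$, and then by continuity for all $a_i\in u^\perp$. A positive semidefinite tensor is a sum of tensors $a\otimes a$, so $p_u$ is nonnegative on positive semidefinite arguments.

Let $K\subset M$ be smooth and put $h_t=(1-t)h_K+th_M$. Then
$$
\frac{d}{dt}\phi(h_t,\dots,h_t)=j\int_S(h_M-h_K)\,p_u(D^2h_t,\dots,D^2h_t)\,du\geq0 .
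$$
Thus $\phi(K)\leq\phi(M)$, and general bodies follow by approximation.
\end{proof}

In degree two, the same positivity can be read off from rapidly oscillating functions.

\begin{lma}\label{oscillation} Let $\phi$ be an even smooth valuation of degree $2\leq n-1$, and let $U=-U$ be open in $S$. If $\phi(f,f)\leq0$ for all smooth even $f$ supported in $U$, then $p_u(a\otimes a)\geq0$ for $u\in U$ and $a\in u^\perp$.
\end{lma}
\begin{proof}
Let $b$ and $\psi$ be smooth even functions on $S$, with $b$ supported in $U$. Put $f=b\cos N\psi$ and $g=b\sin N\psi$. In terms of spherical derivatives $D^2f=\nabla^2f+fI$, so
$$
fD^2f+gD^2g=bD^2b-N^2b^2\,\nabla\psi\otimes\nabla\psi .
$$
Therefore
$$
0\geq\phi(f,f)+\phi(g,g)=\phi(b,b)-N^2\int_Sb^2\,p_u(\nabla\psi\otimes\nabla\psi)\,du .
$$
Letting $N\to\infty$, we find that the last integral is nonnegative. Now choose $\psi$ with gradient $a$ at the given point $u$, and let $b$ concentrate at $\pm u$.
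\end{proof}

For a general norm, $\mu_k$ need not be a smooth valuation, so we have to regularize it. For $\gamma\in GL(n)$ put $(\gamma f)(x)=f(\gamma^Tx)$. Then $\gamma h_K=h_{\gamma K}$ and $\gamma\ell_a=\ell_{\gamma a}$. Since $w_M(\gamma v_1,\dots,\gamma v_j)=w_{\gamma^TM}(v_1,\dots,v_j)$,
\be\label{covariance}
[\gamma f_1,\dots,\gamma f_j]_M=[f_1,\dots,f_j]_{\gamma^TM}.
\ee

\begin{lma}\label{smoothing} Let $1\leq j\leq n-1$, let $m$ be a finite positive Borel measure on a bounded family of convex bodies, and put
$$
q(f_1,\dots,f_j)=\int[f_1,\dots,f_j]_M\,dm(M).
$$
Let $\chi\geq0$ be smooth with compact support on $GL(n)$ and have Haar integral 1. Then there is an even smooth valuation $q_\chi$ of degree $j$ such that
$$
q_\chi(f_1,\dots,f_j)=\int\chi(\gamma)\,q(\gamma f_1,\dots,\gamma f_j)\,d\gamma,\qquad f_i\in\D .
$$
When the support of $\chi$ shrinks to the identity, this tends to $q(f_1,\dots,f_j)$.
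\end{lma}
\begin{proof}
Let $\psi$ be the even part of the valuation
$$
K\to\binom nj\iint\chi(\gamma)\,V(K[n-j],\gamma^TM[j])\,dm(M)\,d\gamma .
$$
For $\beta\in GL(n)$, the mixed volume at $\beta K$ equals $|\det\beta|\,V(K[n-j],\beta^{-1}\gamma^TM[j])$. A change of variables moves $\beta$ into the argument of $\chi$, so $\psi$ is smooth. If $\dim E=j$ and $K\subset E^\perp$, the projection formula for mixed volumes gives $\psi(K)=c(E)\operatorname{vol}_{n-j}(K)$, where
$$
c(E)=\iint\chi(\gamma)\operatorname{vol}_j(\gamma^TM|E)\,dm(M)\,d\gamma .
$$
Alesker's Fourier transform, \cite{Alesker}, associates to any even smooth $\psi$ of degree $n-j$ with this property an even smooth valuation of degree $j$ which equals $c(E)\operatorname{vol}_j$ on each $E$. Call it $q_\chi$. Its formula follows from Lemma \ref{parallelotopes} and (\ref{covariance}), and the last claim from continuity of the bracket in $M$.
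\end{proof}

The relation between $\mu_k$ and the Fourier transform of a mixed volume, which underlies this proof, is due to Bernig, \cite{Bernig}.

\section{Fiber bodies and monotonicity.}\label{fibers}

Let $F$ be a subspace and $M$ a convex body. For $y\in M|F$ let $M_y=(M-y)\cap F^\perp$. The fiber body $\Sigma_FM\subset F^\perp$ is defined by
$$
h_{\Sigma_FM}(v)=\int_{M|F}h_{M_y}(v)\,dy,\qquad v\in\R^n .
$$
If $F=0$ it is $M$ itself. It is symmetric if $M$ is, and it has a center of symmetry if $M$ has one.

If $a_{i+1},\dots,a_k$ is an orthonormal basis of $F$, Fubini's theorem gives
\be\label{fubini}
w_L(v_1,\dots,v_i,a_{i+1},\dots,a_k)=\int_{L|F}w_{L_y}(v_1,\dots,v_i)\,dy .
\ee
For $i=1$ the right hand side is $2h_{\Sigma_FL}(v_1)$. Hence, for any basis $a_2,\dots,a_k$ of a $(k-1)$-dimensional subspace $F$ and any $f\in\D$,
\be\label{key}
[f,\ell_{a_2},\dots,\ell_{a_k}]_L=\frac{2^{k+1}}{k!}\,|a_2\w\dots\w a_k|\int_Sh_{\Sigma_FL}\,d\rho_f .
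\ee
If the $a_i$ are dependent, the left hand side is zero.

\begin{lma}\label{zonoid} Let $a_2,\dots,a_k$ be a basis of $F$. Then $\Sigma_FL$ is a zonoid if and only if
$$
[f,\ell_{a_2},\dots,\ell_{a_k}]_L\geq0
$$
for all smooth even $f\geq0$.
\end{lma}
\begin{proof}
Let $h=h_{\Sigma_FL}$. If $h\in\D$, then $\int h\,d\rho_f=\int f\,d\rho_h$. By (\ref{key}), this proves one direction.

Conversely, suppose that $f\to\int h\,d\rho_f$ is a positive functional on smooth even functions. It is then given by an even positive measure $\rho$. Take $d\rho_f=g\,dv$ with $g$ smooth and even, so that $f$ is smooth. We get
$$
\int_Sh(v)g(v)\,dv=\int_S\Big(\int_S|u\cdot v|\,d\rho(u)\Big)g(v)\,dv .
$$
As $g$ is arbitrary, $h(v)=\int|u\cdot v|\,d\rho(u)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main} For any norm on $\R^n$ and $1\leq k\leq n-1$, the following are equivalent.

(i) The Holmes-Thompson volume extends to a monotone valuation of degree $k$ on all convex bodies.

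(ii) $\mu_k$ is monotone on smooth symmetric bodies.

(iii) $\Sigma_FL$ is a zonoid for every subspace $F$ of dimension $k-1$.
\end{thm}
\begin{proof}
A monotone valuation is continuous, so (i) implies (ii) by Lemma \ref{parallelotopes}.

Assume (ii). Let $K$ be smooth and symmetric, and let $f\geq0$ be smooth and even. For small $t>0$, $h_K+tf$ is the support function of a smooth symmetric body containing $K$. Differentiation at $t=0$ gives
$$
[f,h_K,\dots,h_K]_L\geq0 .
$$
This applies to zonoids whose measure has a smooth positive density. Taking weak* limits of the measures, we see that it holds for all zonoids. Choose $h_K=\ell_{a_2}+\dots+\ell_{a_k}$. Terms with a repeated vector vanish, so $[f,\ell_{a_2},\dots,\ell_{a_k}]_L\geq0$. By Lemma \ref{zonoid}, this is (iii).

Assume (iii), and apply Lemma \ref{smoothing} to $q=[\,\cdots]_L$. If $f\geq0$ is smooth and even, so is $\gamma f$. Hence, by Lemma \ref{zonoid},
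$$
q_\chi(f,\ell_{a_2},\dots,\ell_{a_k})=\int\chi(\gamma)\,[\gamma f,\ell_{\gamma a_2},\dots,\ell_{\gamma a_k}]_L\,d\gamma\geq0 .
$$
By Proposition \ref{test}, $q_\chi$ is monotone.

Let the support of $\chi$ shrink to the identity. Then $q_\chi(B)$ stays bounded. If $K\subset RB$, then $t\to q_\chi(K+tB)$ is a polynomial of degree at most $k$, with values between 0 and $(R+1)^kq_\chi(B)$ on $[0,1]$. Its coefficients are therefore bounded independently of $K$ and $\chi$, so
$$
q_\chi(K+tB)-q_\chi(K)\leq C_R\,t,\qquad 0\leq t\leq1 .
$$
Together with monotonicity, this shows that the $q_\chi$ are locally equicontinuous in the Hausdorff metric. A subsequence thus converges locally uniformly to an even monotone valuation $\phi$ of degree $k$. On a $k$-dimensional subspace $E$ we have $q_\chi=c(E)\operatorname{vol}_k$, as in the proof of Lemma \ref{smoothing}, and $c(E)$ tends to $\operatorname{vol}_k(L|E)$. Hence $\phi$ extends the Holmes-Thompson volume.
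\end{proof}

\begin{remark} For $k=1$ condition (iii) says that $L$ is a zonoid. For $k=n-1$ it always holds, since symmetric planar bodies are zonoids. These are the two known cases from the introduction. If $h_L\in\D$, the extension that we constructed is the valuation (\ref{crofton}), by Klain's theorem.
\end{remark}

\section{The Brunn-Minkowski and Alexandrov-Fenchel inequalities.}\label{inequalities}

In the two top degrees, the Holmes-Thompson volume is extended by
$$
\operatorname{vol}_n(L)\operatorname{vol}_n(K)\qquad\text{and}\qquad\frac n2\,V(K[n-1],\Pi L),
$$
where $\Pi L$ is the projection body of $L$. So there the inequalities hold for every norm. In the other degrees we have the following sufficient condition. Its proof uses Leinster's Steiner formula in $\ell_1^N$, \cite{Leinster}, and approximation by subspaces of $\ell_1^N$ as in \cite{Meckes}.

\begin{thm}\label{AF} Assume that $L$ is a zonoid. Then, for all convex bodies and $2\leq k\leq n$, the mixed values of $\mu_k$ are nonnegative and satisfy (\ref{AFineq}). Moreover, with $\mu_0=1$,
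$$
\mu_k(K)^2\geq\frac{k+1}{k}\,\mu_{k-1}(K)\mu_{k+1}(K),\qquad1\leq k\leq n-1 .
$$
\end{thm}
\begin{proof}
By (\ref{crofton}) and weak* approximation of $\rho_{h_L}$, we may assume that $h_L=\frac12\sum_1^N\ell_{a_i}$, with $N>n$. Then
$$
\mu_k(K)=\sum_{i_1<\dots<i_k}w_K(a_{i_1},\dots,a_{i_k}).
$$
Let $Ax=(a_1\cdot x,\dots,a_N\cdot x)$ and $C=[0,1]^N$. The right hand side is the sum of the volumes of all $k$-dimensional coordinate projections of $AK\subset\R^N$. Adding the edges of $tC$ to $AK$ one at a time, we see that this is the coefficient of $t^{N-k}$ in $\operatorname{vol}_N(AK+tC)$. Thus
$$
\mu_k(K_1,\dots,K_k)=\binom Nk\,V(AK_1,\dots,AK_k,C[N-k]).
$$
Both claims now follow from the Alexandrov-Fenchel theorem in $\R^N$. For the second one we also use $\binom Nk^2\geq\frac{k+1}k\binom N{k-1}\binom N{k+1}$.
\end{proof}

The necessary condition takes more work. Averaging over $GL(n)$ need not preserve the Brunn-Minkowski inequality, so we first derive a local consequence that it does preserve.

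\begin{thm}\label{BM} Let $2\leq k\leq n-1$. If $\mu_k$ satisfies the Brunn-Minkowski inequality, then $\Sigma_FL$ is a zonoid for every subspace $F$ of dimension $k-1$.
\end{thm}
\begin{proof}
Fix orthonormal vectors $a_3,\dots,a_k$ (there are none if $k=2$), and put
$$
q(f,g)=[f,g,\ell_{a_3},\dots,\ell_{a_k}]_L .
$$
By Lemma \ref{zonoid} it suffices to show that
\be\label{goal}
q(f,\ell_a)\geq0
\ee
for all $a\in\R^n$ and all smooth even $f\geq0$. By (\ref{fubini}) with $i=2$, Lemma \ref{smoothing} applies to $q$.

We claim first that $q$ is not positive definite on any two-dimensional space of smooth even functions. Let $Z=\sum_3^k[-a_i,a_i]$. Approximating the measure of $Z$ by smooth positive densities, we see from the hypothesis that $\mu_k(K+tZ)$ is nonnegative, and that its $k$th root is concave in $K$, on smooth symmetric bodies. Furthermore
$$
\lim_{t\to\infty}t^{2-k}\mu_k(K+tZ)=\frac{k!}2\,q(h_K,h_K).
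$$
Hence $q(h_K,h_K)$ is also nonnegative with concave $k$th root.

If $q(h_K,h_K)=0$ for all smooth symmetric $K$, then $q$ vanishes on smooth even functions and the claim is clear. Otherwise fix $K$ with $q(h_K,h_K)>0$. For smooth even $f$ with $q(f,h_K)=0$, the function
$$
s\to\big(q(h_K,h_K)+s^2q(f,f)\big)^{1/k}
$$
is concave near $s=0$. This means that $q(f,f)\leq0$ on a subspace of codimension one, which proves the claim.

Next, $q(f,g)=0$ if $f$ and $g$ are smooth and even with disjoint supports. Indeed, this is true of $q_\chi$ by (\ref{density}), and $q_\chi(f,g)$ tends to $q(f,g)$.

Call a pair $\pm u$ in $S$ {\it exceptional} if each of its neighbourhoods contains the support of a smooth even $f$ with $q(f,f)>0$. Two exceptional pairs would give two such functions with disjoint supports, and $q$ would be positive definite on their span. There is therefore at most one exceptional pair. Since the left hand side of (\ref{goal}) is continuous in $a$, we may assume that $a\neq0$ and that this pair does not lie in $a^\perp$.

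By compactness of $S\cap a^\perp$, there is now a $\delta>0$ with the following property. For every $u\in S\cap a^\perp$, we have $q(g,g)\leq0$ for all smooth even $g$ supported within distance $2\delta$ of $\pm u$. If $\chi$ is supported close enough to the identity, it follows that
$$
q_\chi(g,g)=\int\chi(\gamma)\,q(\gamma g,\gamma g)\,d\gamma\leq0
$$
when $g$ is supported within distance $\delta$ of $\pm u$. By Lemma \ref{oscillation}, the form $p$ belonging to $q_\chi$ satisfies $p_u(a\otimes a)\geq0$ for all $u\in S\cap a^\perp$. Lemma \ref{segments} then gives $q_\chi(f,\ell_a)\geq0$ for smooth $f\geq0$. Letting the support of $\chi$ shrink, we obtain (\ref{goal}).
\end{proof}

Taken together, the two theorems characterize the subspaces of $L^1$ by a Brunn-Minkowski inequality.

\begin{cor} Let $n\geq2$. The space $X$ embeds isometrically in $L^1$ if and only if the intrinsic volume $\mu_2$ of $X\oplus\R$, with the norm $\|x\|+|t|$, satisfies the Brunn-Minkowski inequality.
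\end{cor}
\begin{proof}
The dual unit ball is $L\times[-1,1]$. It is a zonoid if $L$ is, and its fiber body over the last coordinate axis is $2L$.
\end{proof}

\section{The classical norms.}\label{examples}

We begin with the spaces $\ell_p^n$.

\begin{thm}\label{lp} Let $X=\ell_p^n$, $1\leq p\leq\infty$, and let $2\leq k\leq n-2$. If $p\leq2$, then $\mu_k$ is monotone and satisfies the Brunn-Minkowski and Alexandrov-Fenchel inequalities. If $p>2$, it has none of these three properties, and neither has the $\mu_k$ of any sufficiently close norm.
\end{thm}
\begin{proof}
For $p\leq2$ it is classical that $\ell_p^n$ embeds in $L^1$, so (\ref{crofton}) is monotone and Theorem \ref{AF} applies.

Let $p>2$, and let $F$ be spanned by $k-1$ coordinate vectors. Each section $L_y$ is a multiple of the dual unit ball of $\ell_p^{n-k+1}$, so $\Sigma_FL$ is a positive multiple of that ball. By Dor's theorem, \cite{Dor}, $\ell_p^3$ does not embed isometrically in $L^1$ when $2<p<\infty$. Nor does $\ell_\infty^3$, since the octahedron has triangular faces. As $n-k+1\geq3$, the body $\Sigma_FL$ is not a zonoid, and we conclude by Theorems \ref{main} and \ref{BM}.

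Each failure is a strict inequality involving finitely many smooth symmetric bodies. By continuity of (\ref{bracket}) in $L$, it persists for nearby norms.
\end{proof}

Taking $p$ close to 2, we get counterexamples with $L$ smooth and arbitrarily close to $B$.

For polyhedral norms, condition (iii) of Theorem \ref{main} can be read off from the faces of $L$. The condition that comes out is familiar from the study of Weil's classes, cf. \cite{Weil} and \cite{GW}.

\begin{thm}\label{faces} Let $L$ be a polytope and $1\leq k\leq n-2$. Then $\mu_k$ is monotone if and only if every $(k+1)$-dimensional face of $L$ has a center of symmetry.
\end{thm}
\begin{proof}
We write $M^u$ for the face of $M$ where $u\cdot x$ is maximal, and $E_G$ for the linear space parallel to the affine hull of a face $G$.

Let $\dim F=k-1$. By \cite{BS}, $\Sigma_FL$ is a polytope, and we recall the description of its faces. For $0\neq u\in F^\perp$, the function $y\to h_{L_y}(u)$ is concave and piecewise affine on $L|F$. Its maximal affine pieces lie over the sets $G|F$, where $G$ runs through the faces $L^{u+z}$, $z\in F$, whose projection has interior points in $F$. Denote this family of faces by $\mathcal G(u)$. For $G\in\mathcal G(u)$ and $y\in G|F$ we have $(L_y)^u=G_y$. Differentiating the support functions under the integral sign, we obtain
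\be\label{facesum}
(\Sigma_FL)^u=\sum_{G\in\mathcal G(u)}\Sigma_FG .
\ee
Here the affine hull of $\Sigma_FG$ is parallel to $E_G\cap F^\perp$, which has dimension $\dim G-k+1$.

Suppose that all $(k+1)$-faces of $L$ have centers of symmetry. If the left hand side of (\ref{facesum}) is two-dimensional, each summand is a point, a segment, or the fiber body of a $(k+1)$-face. So every two-dimensional face of $\Sigma_FL$ has a center of symmetry, and $\Sigma_FL$ is a zonotope (\cite{Schneider}, Section 3.5). By Theorem \ref{main}, $\mu_k$ is monotone.

Conversely, let $\mu_k$ be monotone. Fix a $(k+1)$-face $G$ and put $E=E_G$. Choose a two-dimensional subspace $P$ of $E$ such that:

1. $P\subset E_{G'}$ only for those faces $G'$ of $L$ which have $E\subset E_{G'}$.

2. The normals in $E$ of the facets of $G$ have non-zero projections to $P$, and two of the projections are parallel only if the normals are.

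A generic $P$ has both properties. Let $F=E\cap P^\perp$, so that $F^\perp=P\oplus E^\perp$.

The vectors $u$ with $L^u=G$ form a non-empty open subset of $E^\perp$. We can therefore choose such a $u$ which is not orthogonal to any of the finitely many spaces $E_{G'}\cap F^\perp$ that are not contained in $P$. Let $G'=L^{u+z}$ belong to $\mathcal G(u)$. Then $E_{G'}\cap F^\perp$ is orthogonal to $u$, so it lies in $P$. If it equals $P$, property 1 shows that $u+z$ is orthogonal to $E$. Since $u\perp E$ and $z\in E$, this gives $z=0$ and $G'=G$.

Thus, by (\ref{facesum}), $(\Sigma_FL)^u$ is the sum of the polygon $\Sigma_FG$ and some segments and points. By Theorem \ref{main} it is a face of a zonoid, so it has a center of symmetry. Hence $\Sigma_FG$ has a center of symmetry too.

Let $H$ be a facet of $G$ with unit normal $\nu$, and let $\nu_P$ be the projection of $\nu$ to $P$. By property 2, the edges of $\Sigma_FG$ are in one-to-one correspondence with these facets. The edge corresponding to $H$ has outer normal $\nu_P$ and, by the coarea formula, length
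$$
\int_{H|F}\operatorname{vol}_1(H_y)\,dy=|\nu_P|\operatorname{vol}_k(H).
$$
Since the polygon is centrally symmetric, each facet of $G$ has an opposite facet of equal volume. By Minkowski's uniqueness theorem, $G$ is a translate of $-G$.
\end{proof}

McMullen, \cite{McMullen70}, proved that an $n$-dimensional polytope is a zonotope if all its $j$-faces have centers of symmetry for one $j$ with $2\leq j\leq n-2$. This leads to the following theorem.

\begin{thm}\label{polyhedral} Let the unit ball of $X$ be a polytope and let $2\leq k\leq n-3$. The following are equivalent.

(i) $\mu_k$ satisfies the Alexandrov-Fenchel inequalities.

(ii) $\mu_k$ satisfies the Brunn-Minkowski inequality.

(iii) $\mu_k$ is monotone.

(iv) $X$ embeds isometrically in $L^1$.
\end{thm}
\begin{proof}
We have noted that (i) implies (ii), and (ii) implies (iii) by Theorems \ref{BM} and \ref{main}. If (iii) holds, Theorem \ref{faces} and McMullen's theorem with $j=k+1$ show that $L$ is a zonotope, which is (iv). Theorem \ref{AF} leads back to (i).
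\end{proof}

\section{Negative intrinsic volumes.}\label{negative}

A monotone valuation of positive degree is nonnegative. We now show that even this weaker property may fail. The example depends on the fact that the Bessel function $J_0$ is not square integrable.

\begin{thm} Let $1\leq k\leq n-3$. There are smooth symmetric bodies $L$ and $K$ in $\R^n$ such that $\mu_k(K)<0$.
\end{thm}
\begin{proof}
We start in $\R^4=\R^2\times\R^2$, with points $x=(x',x'')$. Let $L_0$ and $K_0$ be the bodies with support functions
$$
h_{L_0}(x)=\max(|x'|,|x''|),\qquad h_{K_0}(x)=\E\max(|x'|/r_1,|x''|/r_2).
$$
Here $r_1$ and $r_2$ are independent copies of a random variable $r$ with a smooth density supported in $[1,1+\delta]$.

The function $\varphi(z)=\operatorname{Prob}(r>|z|)$ on $\R^2$ is smooth with compact support. Hence
$$
\varphi(z)=\int_{\R^2}e^{iz\cdot y}g(y)\,dy
$$
for a real, radial Schwartz function $g$ of integral 1. Using $\int_0^\infty(1-\cos(b/t))\,dt=\pi|b|/2$, we get
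\be\label{K0}
h_{K_0}(x)=\int_0^\infty\big(1-\varphi(x'/t)\varphi(x''/t)\big)\,dt=\frac\pi2\int_{\R^4}|x\cdot y|\,g(y')g(y'')\,dy .
\ee
In particular $h_{K_0}\in\D$; let $\rho$ be its measure. Setting $x''=0$ in (\ref{K0}) and averaging over the direction of $x'$ gives
$$
\int_{\R^2}|y|\,g(y)\,dy=\E(1/r)\leq1 .
$$

From the Fourier transform of a disk, $g(y)=\E\,\big(rJ_1(r|y|)\big)/(2\pi|y|)$. Since $J_0'=-J_1$,
$$
\int_{|y|<s}g(y)\,dy=1-e(s),\qquad\text{where } e(s):=\E\,J_0(rs).
$$
Fubini's theorem shows that $\int_0^\infty e(s)\,ds=\int|y|\,g(y)\,dy\leq1$, and that
$$
\frac2\pi\int h_{L_0}\,d\rho=\int_0^\infty\big(1-(1-e(s))^2\big)\,ds\leq2-\int_0^\infty e(s)^2\,ds .
$$
As $\delta\to0$, $e$ tends pointwise to $J_0$. Since $J_0(s)=(2/\pi s)^{1/2}\cos(s-\pi/4)+O(s^{-3/2})$, Fatou's lemma shows that the last integral tends to infinity. Fix $\delta$ so small that $\int h_{L_0}\,d\rho<0$.

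In $\R^n=\R^4\times\R^{n-4}$ take $L=L_0\times[-1,1]^{n-4}$. Since $k-1\leq n-4$, we can choose coordinate vectors $a_2,\dots,a_k$ in the second factor. Let $F$ be their span and $Z=\sum[-a_i,a_i]$. On $\R^4$ we have $h_{\Sigma_FL}=2^{k-1}h_{L_0}$, so by (\ref{key})
$$
\lim_{t\to\infty}t^{1-k}\mu_k(K_0+tZ)=k!\,[h_{K_0},\ell_{a_2},\dots,\ell_{a_k}]_L=4^k\int h_{L_0}\,d\rho<0 .
$$
Thus $\mu_k(K)<0$ for $K=K_0+tZ$ with $t$ large. By continuity of (\ref{bracket}), this remains true when $L$ is replaced by a nearby smooth symmetric body. Then $\mu_k$ is a continuous valuation by (\ref{crofton}), so $K$ can be made smooth and symmetric as well.
\end{proof}

\subsection{Some open problems}
We do not know whether a monotone $\mu_k$ must satisfy the Brunn-Minkowski inequality. If so, the fiber condition of Theorem \ref{main} would be the exact criterion for that inequality for every norm. Among polyhedral norms the only undecided case is $k=n-2$, when $L$ has centrally symmetric facets without being a zonotope. We also do not know whether $\mu_{n-2}$ can take negative values.

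\end{document}
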